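\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Contraction-Based Sparsification by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lo and Schmidt showed that a simple graph with $n$ vertices and minimum degree $\delta>0$ can be contracted to $O(n/\delta)$ vertices and $O(n)$ edges without losing a non-trivial min-cut. We give a short, self-contained proof: cover the vertices greedily by non-trivial min-cuts with as few vertices as possible, and contract what is newly covered in each step. One double count shows that at most $6n/\delta$ vertices and $6n$ edges remain.

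Applied to a Gomory-Hu tree, the same count yields their sparsifier for cuts of size less than $\delta$ and their lower bound $\Omega(\delta n)$ on the number of pendant pairs.
\end{abstract}

\section{Introduction}
In a simple graph of large minimum degree, few edges lie in non-trivial min-cuts, and all other edges may be contracted. Several fast edge-connectivity algorithms are built on this fact. The purpose of this paper is to derive its optimal form directly from the definitions.

\subsection{Previous Work}
Contraction-based sparsification is due to Kawarabayashi and Thorup~\cite{KT}, who preserve all non-trivial min-cuts with $\tilde O(n/\delta)$ vertices and $\tilde O(n)$ edges. The main result of Lo and Schmidt~\cite[Theorem~3.6]{LS} removes the logarithmic factors. They build a tree of non-crossing non-trivial min-cuts for edge-connectivity $\lambda\neq 0,2$, and then estimate its leaves, its paths of degree-two nodes and its branching nodes separately. Lo, Schmidt and Thorup~\cite{LST} carry out a similar analysis on a modified cactus representation. This works for every $\lambda$, and they remark that it gives fewer than $30n/\delta$ vertices. Ghaffari, Nowicki and Thorup~\cite{GNT} gave a probabilistic proof by random 2-out contractions.

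The simplest earlier argument that we know is that of Rubinstein, Schramm and Weinberg~\cite[Lemma~2.6]{RSW}. It has two stages. The first selects cuts that split some current part into two large pieces, and bounds their number by a charging argument. As these cuts need not contain all relevant edges, the second stage introduces the vertices that have a fixed fraction of their edges in selected cuts, bounds their total degree, and shows that they meet all missing edges. This gives the edge bound, from which the vertex bound follows by another short count. The proofs in~\cite{RSW,GNT} also apply to near-minimum cuts, which our proof of the main theorem does not.

Two further results of~\cite{LS} rest on two further tree structures. Contracting the $\delta$-edge-connected components leaves $O(n/\delta)$ vertices and $O(n)$ edges. Moreover, there are at least $\delta n/30$ pendant pairs if $\delta\ge5$, $\lambda\ge4$ or the vertex-connectivity $\kappa$ is at least $3$ (see also~\cite{LS18}); this improved a bound of Mader~\cite{Mader}.

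\subsection{Our Results}
We prove the sparsification theorem for non-trivial min-cuts with the bounds $6n/\delta$ and $6n$, for all $\delta>0$ and all $\lambda$ (Theorem~\ref{thm:main}). The proof assumes only the submodularity of the cut function. In contrast to~\cite{LS,LST}, it needs no tree or cactus, and the chosen cuts may cross. In contrast to~\cite{RSW}, it has no thresholds, no exceptional vertices and no second stage: the greedy pass already produces the final partition.

We then obtain the two further results from the same counting lemma (Theorems~\ref{thm:components} and~\ref{thm:pendant}). All our statements are structural; we make no claims on running times.

\subsection{Technical Overview}
Step $i$ of the greedy pass takes a cut $X_i$ that contains a new vertex $v_i$. At least $\delta/2$ neighbors of $v_i$ lie in $X_i$, and on average each of them sends at most one edge out of $X_i$. On the other hand, every later $v_j$ lies outside $X_i$. Hence, a vertex that is such a neighbor in many steps sends many edges out of the earlier cuts. Comparing the two observations bounds the number of steps.

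The first observation is an averaged form of an argument of Mader~\cite{Mader}, who compared the size of a cut with the degree of one of its vertices to find a vertex with no edge leaving the cut (see~\cite[Corollary~4.6]{LS}). Choosing smallest cuts and uncrossing are classical techniques, and covering the remaining edges by few min-cuts is also done in~\cite{LS,LST}. Our contribution is the count in Lemma~\ref{lem:count} and its combination with the greedy cover.

\section{Preliminaries}
Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices and minimum degree $\delta>0$. For $X\subseteq V$, we write $\overline X:=V-X$ and denote by $d(X)$ the number of edges between $X$ and $\overline X$. A vertex $v$ has $d(v)$ neighbors, of which $d(v,X)$ lie in $X$. Thus,
\begin{equation}\label{eq:move}
d(X-v)=d(X)-d(v)+2d(v,X)\qquad\text{for all } v\in X.
\end{equation}

A \emph{cut} is a non-empty proper subset $X$ of $V$, and its \emph{size} is $d(X)$. The cuts of smallest size $\lambda$ are the \emph{min-cuts}; clearly, $\lambda\le\delta$. A cut $X$ is \emph{non-trivial} if $|X|,|\overline X|\ge2$. It \emph{splits} a set that meets both $X$ and $\overline X$. To \emph{contract} a vertex set, we merge it into one vertex, discarding loops and keeping parallel edges. Contracting disjoint sets \emph{preserves} the cuts that split none of them.

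The next two facts are standard (cf.~\cite{KT,DKL}); we include their proofs.

\begin{lemma}\label{lem:half}
Every vertex $v$ of a non-trivial min-cut $X$ satisfies $d(v,X)\ge\delta/2$.
\end{lemma}
\begin{proof}
As $X-v$ is a cut, $d(X-v)\ge d(X)$. Now apply~\eqref{eq:move}.
\end{proof}

\begin{lemma}\label{lem:uncross}
If a min-cut $Y$ splits a min-cut $X$, then $X\cap Y$ or $X-Y$ is a min-cut. For $\delta\ge3$, the same holds with ``non-trivial min-cut'' in all three places.
\end{lemma}
\begin{proof}
If $X$ contains $Y$ or $\overline Y$, one of the two sets equals $Y$ or $\overline Y$ and we are done. Otherwise, $X\cup Y$ and $X\cup\overline Y$ are cuts. Submodularity gives $d(X\cap Y)\le d(X)+d(Y)-d(X\cup Y)\le\lambda$, and likewise $d(X-Y)\le\lambda$, so both sets are min-cuts. If $X$ is non-trivial and $\delta\ge3$, then $|X|\ge3$ by Lemma~\ref{lem:half}, so the larger of the two is non-trivial.
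\end{proof}

\section{Contraction-Based Sparsification}

\subsection{Preserving Non-Trivial Min-Cuts}
We begin with the double count. It holds for arbitrary vertex sets.

\begin{lemma}\label{lem:count}
Let $v_i\in X_i\subseteq V$ for $1\le i\le k$ be such that $v_j\notin X_i$ whenever $j>i$. Then
\[
\sum_{i=1}^k\bigl(d(v_i,X_i)+d(v_i)-d(X_i)\bigr)\le 3n.
\]
\end{lemma}
\begin{proof}
Let $N_i$ be the set of neighbors of $v_i$ in $X_i$, and let every $w\in N_i$ pay the possibly negative amount $2-d(w,\overline{X_i})$ to the index $i$. Since $v_i$ sends $d(v_i)-|N_i|$ edges out of $X_i$, the vertices of $N_i$ send at most $d(X_i)-d(v_i)+|N_i|$. Hence, $i$ receives at least $|N_i|+d(v_i)-d(X_i)$.

Now fix a vertex $w$. If $w$ pays $i$, then every $j>i$ that $w$ pays gives a different neighbor $v_j$ of $w$ outside $X_i$. Thus, $w$ pays at most $2$ to its last index, at most $1$ to the one before, and at most $0$ to each of the others. The total payment is therefore at most $3n$.
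\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Every simple graph $G$ with $\delta>0$ has a vertex partition such that contracting its blocks preserves all non-trivial min-cuts and leaves at most $6n/\delta$ vertices and at most $6n$ edges.
\end{theorem}
\begin{proof}
Let $\mathcal C$ consist of the non-trivial min-cuts if $\delta\ge3$, and of all min-cuts if $\delta\le2$. If $\mathcal C=\emptyset$, take the partition $\{V\}$. Otherwise, $\mathcal C$ covers $V$, as it is closed under complements. For $i=1,2,\dots$, choose $X_i\in\mathcal C$ with the fewest vertices such that
\[
B_i:=X_i-(X_1\cup\dots\cup X_{i-1})\neq\emptyset .
\]
This ends with a partition $B_1,\dots,B_k$ of $V$.

\emph{Cuts.} Suppose that $Y\in\mathcal C$ splits $B_i$. Then $X_i\cap Y$ and $X_i-Y$ both meet $B_i$ and have fewer vertices than $X_i$. One of them is in $\mathcal C$ by Lemma~\ref{lem:uncross}, contrary to the choice of $X_i$.

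\emph{Vertices.} If $\delta\le2$, then $k\le n\le 6n/\delta$. Otherwise, apply Lemma~\ref{lem:count} with any vertices $v_i\in B_i$. Every summand is at least $\delta/2$, by Lemma~\ref{lem:half} and $d(X_i)=\lambda\le d(v_i)$. Hence, $k\le 6n/\delta$.

\emph{Edges.} An edge between $B_i$ and $B_j$ with $i<j$ leaves $X_i$, so at most $k\lambda\le 6n$ edges remain.
\end{proof}

The formulation in~\cite[Theorem~3.6]{LS} contracts the blocks of a non-trivial min-cut tree, which are the maximal sets that no non-trivial min-cut splits. Each of them is a union of blocks of our partition, so the same bounds hold for that contraction.

A connected multigraph on $k$ vertices has at most $\binom k2$ min-cuts up to complements~\cite{DKL}. As in~\cite{LS}, we may apply this to the contracted graph.

\begin{corollary}
If $G$ is connected, it has at most $18(n/\delta)^2$ non-trivial min-cuts up to complements.
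\end{corollary}

\subsection[Preserving Cuts of Size less than delta]{Preserving Cuts of Size less than $\boldsymbol\delta$}
For distinct vertices $u$ and $w$, let $\lambda(u,w)$ be the smallest size of a cut that splits $\{u,w\}$. The \emph{$\delta$-edge-connected components} are the maximal sets in which all pairs satisfy $\lambda(u,w)\ge\delta$. Contracting them preserves all cuts of size less than $\delta$. The following theorem is proved in Section~\ref{sec:components}.

\begin{theorem}\label{thm:components}
A simple graph with $\delta>0$ has at most $6n/\delta$ many $\delta$-edge-connected components, and at most $6n$ edges join different ones.
\end{theorem}

\subsection{Tightness}
The orders of magnitude above are optimal~\cite{LS}, and the constants in Theorem~\ref{thm:main} cannot drop below $3$ and $2$, respectively. For even $\delta$, arrange $t\ge2$ copies of $K_{\delta+1}$ in a row. Between any two consecutive cliques, insert two vertices and join each of them to $\delta/2$ vertices in each of the two cliques. Then $\lambda=\delta$ and $n=t(\delta+3)-2$. The cliques and the inserted vertices are pairwise separated by non-trivial min-cuts, so $3t-2$ vertices and $2\delta(t-1)$ edges must remain.

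\section{Lower Bound for Pendant Pairs}
Two distinct vertices $u$ and $w$ form a \emph{pendant pair} if $\lambda(u,w)=\min\{d(u),d(w)\}$. This section, which is not needed for Theorem~\ref{thm:main}, uses the theorem of Gomory and Hu~\cite{GH}: there is a tree $T$ on $V$ such that, for every edge $uw$ of $T$, the vertex set of either component of $T-uw$ is a cut of size $\lambda(u,w)$.

Root $T$ at any vertex $r$. Let $Y_v$ be the set of proper descendants of $v$, and let $X_v:=Y_v\cup\{v\}$. We call $v$ a \emph{head} if $d(X_v)<d(v)$; in particular, $r$ is a head. Deleting the edge above every other head divides $T$ into subtrees, one for each head. We call their vertex sets the \emph{blocks} of $T$.

\begin{lemma}\label{lem:blocks}
Any two vertices in the same block of $T$ form a pendant pair.
\end{lemma}
\begin{proof}
If $x$ is not a head and $p$ is its parent, then $d(p)\ge\lambda(x,p)=d(X_x)\ge d(x)$. So degrees do not decrease as we move up in a block. For $u$ and $w$ in one block, every edge $xp$ of the $u$-$w$-path in $T$ thus satisfies $\lambda(x,p)\ge\min\{d(u),d(w)\}$. A cut that splits $\{u,w\}$ splits one of these pairs $\{x,p\}$, which gives the claim.
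\end{proof}

\subsection{Few Blocks}

\begin{lemma}\label{lem:heads}
Let $h:=\lceil\delta/2\rceil+1$. The number $k$ of heads is at most $3n/h$. If $\delta\ge5$ or $\lambda\ge4$ or $\kappa\ge3$, then $k\le 3n/4$.
\end{lemma}
\begin{proof}
Write $g(v,X):=d(v,X)+d(v)-d(X)$ for the summand of Lemma~\ref{lem:count}. Let $v$ be a head and $m_v:=d(v,X_v)$. By the definition of heads and~\eqref{eq:move},
\begin{equation}\label{eq:head}
g(v,X_v)\ge m_v+1\qquad\text{and}\qquad d(Y_v)\le 2m_v-1 .
\end{equation}
Hence $m_v\ge1$, so $v$ has a child. Exactly $m_v$ of the edges leaving $Y_v$ end in $v$, and at most $m_v-1$ end elsewhere. A child $c$ of $v$ thus has at most $m_v$ neighbors outside $Y_v$, so that $g(c,Y_v)\ge(\delta-m_v)+\delta-(2m_v-1)$. Call $v$ \emph{light} if $m_v<\delta/2$. In that case,
\begin{equation}\label{eq:pair}
g(v,X_v)+g(c,Y_v)\ge 2(\delta-m_v+1)\ge 2h .
\end{equation}

Visit the light heads from the top down, and match each to one of its children unless it is already matched to its parent. Let $R$ consist of all heads and all matched vertices. For $u\in R$, put $Z_u:=Y_v$ if $u$ is matched to its parent $v$, and $Z_u:=X_u$ otherwise. List $V$ in a post-order of $T$ in which every vertex matched to its parent comes last among its siblings. Then $u$ is the last vertex of $Z_u$, so Lemma~\ref{lem:count} gives $\sum_{u\in R}g(u,Z_u)\le3n$. A matched pair contributes at least $2h$ by~\eqref{eq:pair}. An unmatched head is not light and contributes at least $h$ by~\eqref{eq:head}. Therefore, $kh\le|R|h\le3n$.

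If $\delta\ge5$, then $h\ge4$ and the second claim follows. So let $\lambda\ge4$ or $\kappa\ge3$. Then $m_r=d(r)\ge3$. Suppose that a head $v\ne r$ has $m_v\le2$. Then $d(Y_v)\le3$, so $\lambda\le3$. Moreover, deleting at most one edge of $G-v$ disconnects $Y_v$ from $r$, so $G-v$ is not 2-connected and $\kappa\le2$. This contradiction shows that $g(v,X_v)\ge4$ for every head $v$. Applying Lemma~\ref{lem:count} to the heads $v$ in post-order, with the sets $X_v$, gives $4k\le3n$.
\end{proof}

\subsection{Many Pendant Pairs}

\begin{theorem}\label{thm:pendant}
If a simple graph has $\delta\ge5$ or $\lambda\ge4$ or $\kappa\ge3$, then at least $\delta n/24$ of its vertex pairs are pendant.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:blocks}, there are at least $\sum_B\binom{|B|}2$ pendant pairs, where $B$ ranges over the $k$ blocks of $T$. We bound $k$ by Lemma~\ref{lem:heads}. For $\delta\le6$, the sum is at least $n-k\ge n/4\ge\delta n/24$. For $\delta\ge7$, convexity shows that it is at least
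\[
\frac n2\Bigl(\frac nk-1\Bigr)\ge\frac{\lceil\delta/2\rceil-2}{6}\,n\ge\frac{\delta n}{24}.\qedhere
\]
\end{proof}

\subsection[delta-Edge-Connected Components]{$\boldsymbol\delta$-Edge-Connected Components}\label{sec:components}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Lemma~\ref{lem:blocks}, every block of $T$ lies in one $\delta$-edge-connected component. By Lemma~\ref{lem:heads}, there are thus at most $k\le6n/\delta$ components. Let $uw\in E$ join two of them. Some cut of size less than $\delta$ splits $\{u,w\}$, and hence splits $\{v,p\}$ for an edge $vp$ of the $u$-$w$-path in $T$, where $p$ is the parent of $v$. Then $d(X_v)=\lambda(v,p)<\delta$, so $v$ is a head, and $uw$ leaves $X_v$. All such edges $uw$ are therefore covered by at most $k$ cuts of size less than $\delta$, and their number is at most $k\delta\le6n$.
\end{proof}

\end{document}
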